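# Maximal words of dual canonical bases in Kac–Moody type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leclerc proved that, in finite type, dual canonical basis vectors are parametrized by their lexicographically maximal words. We extend this theorem to all symmetric Kac–Moody algebras, and its KLR version to all symmetrizable ones. The set of basis vectors with a given maximal word factors along the Lyndon factorization of that word. Factors of real weight behave exactly as in finite type. Isotropic factors contribute multipartitions, and factors of negative norm contribute a free monoid. In symmetric affine type we determine, for every order of the simple roots, which words are maximal words and how often.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with simple roots $\alpha_i$ $(i\in I)$. Let $\mathfrak n$ be its positive part, with Chevalley generators $\theta_i$. Fix any total order on $I$, and order words lexicographically, a proper prefix being smaller.

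A word $w=i_1\cdots i_n$ has weight $|w|=\sum\alpha_{i_k}$ and defines a monomial $\theta_w=\theta_{i_1}\cdots\theta_{i_n}\in U(\mathfrak n)$. It is *good* if $\theta_w$ is not a linear combination of the $\theta_v$ with $v>w$ and $|v|=|w|$. It is *Lyndon* if it is smaller than all its proper suffixes. There are exactly $\operatorname{mult}\alpha$ good Lyndon words of weight $\alpha$ [LR]. For a positive real root $\beta$, we call the unique one $l(\beta)$.

### Previous results

The Rosso–Green embedding $\Phi$ writes each element of $U_q(\mathfrak n)$ as a linear combination of words. Let $\mathbf B^*$ be the dual canonical basis.

**Leclerc's theorem** [Le, Theorem 40]. *In finite type, $b\mapsto\max\Phi(b)$ is a bijection from $\mathbf B^*$ onto the good words. If the maximal word is $l_1^{a_1}\cdots l_s^{a_s}$, with $l_1>\dots>l_s$ Lyndon, its coefficient has the form $\prod_j\kappa_{l_j}^{a_j}[a_j]_{|l_j|}!$.*

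Here $[a]_\beta!$ is the quantum factorial in $q_\beta=q^{(\beta,\beta)/2}$. Later work goes in three directions.

* **Finite type.** Kleshchev and Ram [KR] proved the analogue for simple modules of finite type Khovanov–Lauda–Rouquier (KLR) algebras; see also [HMM, BKM]. Clark, Hill and Wang [CHW] extended Leclerc's methods to basic Lie superalgebras.
* **Affine Lyndon words.** Avdieiev–Tsymbaliuk [AT] and Elkins–Tsymbaliuk [ET1, ET2] proved convexity, monotonicity and periodicity for the good Lyndon words of untwisted affine Lie algebras. These results concern the words themselves, not canonical bases.
* **Convex orders.** Kleshchev [Kl], McNamara [Mc] and Tingley–Webster [TW] classify simple KLR modules beyond finite type, using convex orders on roots in place of maximal words. The lexicographic order is no longer of this kind. In type $A_2^{(1)}$, for example, $123<13<132$, although the two outer words have the same weight.

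To my knowledge, no maximal word theorem was previously available for general Kac–Moody algebras, or for affine ones with an arbitrary order on $I$.

### New results

Let $R=\bigoplus_\nu R_\nu$ be a KLR algebra of $\mathfrak g$ over a field, with word idempotents $e(w)$ and induction product $\circ$. Modules are graded and finite dimensional. Put
$$\operatorname{ch}M=\sum_w\dim_q\big(e(w)M\big)\,w .$$
Let $\max M$ be the largest word in $\operatorname{ch}M$, and $\kappa(M)$ its coefficient. Define
$$\operatorname{Irr}(w)=\{\text{self-dual simple modules }S\text{ with }\max S=w\}/\cong .$$

By the *geometric case* we mean that the Cartan matrix is symmetric, the field is $\mathbb C$, and the KLR parameters $Q_{ij}(u,v)=\pm(u-v)^{-a_{ij}}$ come from a quiver. The characters of the self-dual simple modules are then exactly the elements of $\Phi(\mathbf B^*)$ [VV, Ro]. So in the geometric case, **$\operatorname{Irr}(w)$ is the set of dual canonical basis vectors with maximal word $w$.**

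**Theorem A.** *Let $R$ be any KLR algebra of symmetrizable type, over any field.*

1. *Let $w=l_1^{a_1}\cdots l_s^{a_s}$ with $l_1>\dots>l_s$ Lyndon, and let $S_j\in\operatorname{Irr}(l_j^{a_j})$. Then $S_1\circ\dots\circ S_s$ has a simple head $S\in\operatorname{Irr}(w)$, with $\kappa(S)=\prod_j\kappa(S_j)$. All its other composition factors have smaller maximal word. This construction is a bijection*
$$\operatorname{Irr}(l_1^{a_1})\times\dots\times\operatorname{Irr}(l_s^{a_s})\longrightarrow\operatorname{Irr}(w).$$
2. *Let $\beta$ be a positive real root and $l=l(\beta)$. Then $\operatorname{Irr}(l)$ has exactly one element $L$. For every $a\ge1$, the only element of $\operatorname{Irr}(l^a)$ is $q_\beta^{a(a-1)/2}L^{\circ a}$, and its leading coefficient is $[a]_\beta!\,\kappa(L)^a$.*

Thus Leclerc's theorem holds unchanged, in every symmetric Kac–Moody type, for all good words whose Lyndon factors have real weights. In finite type, Theorem A recovers the classification of [KR], and Leclerc's theorem in types $ADE$. The next theorem treats the remaining Lyndon factors.

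**Theorem B.** *In the geometric case, let $l$ be a good Lyndon word of imaginary weight $\beta$. Write $\operatorname{Irr}(l)=\{L_1,\dots,L_m\}$, where $m\ge0$.*

1. *If $(\beta,\beta)<0$, then $c\mapsto\operatorname{hd}(L_{c_1}\circ\dots\circ L_{c_a})$ is a bijection $\{1,\dots,m\}^a\to\operatorname{Irr}(l^a)$. The leading coefficient of this head is $\prod_j\kappa(L_{c_j})$.*
2. *If $(\beta,\beta)=0$, then the $\mathbb Z$-span of $\bigsqcup_{a\ge0}\operatorname{Irr}(l^a)$ is closed under multiplication. It is isomorphic to $\Lambda^{\otimes m}$, where $\Lambda$ is the ring of symmetric functions. The elements of $\operatorname{Irr}(l^a)$ correspond to the products of Schur functions $s_{\lambda^1}\otimes\dots\otimes s_{\lambda^m}$ of total degree $a$. The corresponding leading coefficient is*
$$a!\prod_{j=1}^m\frac{f^{\lambda^j}\,\kappa(L_j)^{|\lambda^j|}}{|\lambda^j|!},$$
*where $f^\lambda$ is the number of standard tableaux of shape $\lambda$.*

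Theorems A and B express the size of every $\operatorname{Irr}(w)$ through the numbers $m_l=|\operatorname{Irr}(l)|$, for good Lyndon words $l$.

**Theorem C.** *Assume the geometric case.*

1. *If $\alpha$ is indivisible in the root lattice, then $\sum_{|l|=\alpha}m_l=\operatorname{mult}\alpha$. If $|l|$ is isotropic and divisible, then $m_l=0$.*
2. *Let $\mathfrak g$ be affine, with null root $\delta$. Then $m_l=1$ for every good Lyndon word of weight $\delta$. Hence $w=l_1^{a_1}\cdots l_s^{a_s}$ is the maximal word of a dual canonical basis vector if and only if it is good and has no Lyndon factor of weight $k\delta$ with $k\ge2$. The number of such vectors is then*
$$\prod_{j:\ |l_j|=\delta}p(a_j),$$
*where $p$ is the partition function.*
3. *The map $b\mapsto\max\Phi(b)$ is injective on $\mathbf B^*$ if and only if $\mathfrak g$ is of finite type.*

Two limits should be noted. In non-symmetric type our results concern KLR characters, which can differ from $\Phi(\mathbf B^*)$. In indefinite type we do not compute every individual $m_l$ of imaginary weight; Section 6 shows that the values $0$ and $2$ both occur.

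The main new tool is a rigidity property of lexicographically maximal linear extensions of posets (Lemma 2). It replaces the PBW bases and braid group actions on which the finite type proofs rest.

Several other ideas are borrowed. The simple head argument follows [KR], and counting along rays is modelled on the counting of semicuspidal modules in [TW]. Theorem B(2) is an analogue of imaginary Schur–Weyl duality [KM, Mc]. The three cases also resemble those in Bozec's crystals for quivers with loops [Bo].

## 2. Background

### Words

Every word has a unique factorization $w=l_1^{a_1}\cdots l_s^{a_s}$ into Lyndon words $l_1>\dots>l_s$. Put $w!=a_1!\cdots a_s!$. We use the following standard facts.

**(W1)** If $l$ is Lyndon and the first Lyndon factor of $v$ is smaller than $l$, then $v<l$. A Lyndon word that is not a letter is a product of two Lyndon words. See [ET1, §2].

**(W2)** The shuffle product of all Lyndon factors of $w$, taken with multiplicity, equals $w!\cdot w$ plus smaller words [Re, Theorem 6.1].

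**(W3)** Factors of good words are good, and a word is good if and only if its Lyndon factors are. The $\theta_w$ with $w$ good form a basis of $U(\mathfrak n)$. The standard bracketings $[l]$ of the good Lyndon words form a basis of $\mathfrak n$. Each $[l]$ equals $\theta_l$ plus a combination of $\theta_v$ with $v>l$. See [LR].

### KLR algebras

Facts (K1)–(K4) hold for all KLR algebras [KL, Ro]; see also [KR, §§3–4].

**(K1)** If $\nu$ has height $n$, then $R_\nu$ has generators $e(w)$, $x_1,\dots,x_n$, $\tau_1,\dots,\tau_{n-1}$. Choose a reduced expression for each $\sigma\in\mathfrak S_n$ to define $\tau_\sigma$. Then $\tau_\sigma e(w)=e(\sigma w)\tau_\sigma$, and the elements $\tau_\sigma x_1^{k_1}\cdots x_n^{k_n}e(w)$ form a basis. Changing the reduced expression changes $\tau_\sigma$ by a combination of basis elements with shorter permutations. We write $\operatorname{inv}\sigma$ for the length of $\sigma$.

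**(K2)** Simple modules are absolutely simple, and each has a unique self-dual grading shift. The simple modules of $R_\mu\otimes R_\nu$ are the outer products of simple modules.

**(K3)** Induction is exact and left adjoint to restriction. At $q=1$, $\operatorname{ch}(M\circ N)$ is the shuffle product of $\operatorname{ch}M$ and $\operatorname{ch}N$. Up to shift, $(M\circ N)^*\cong N^*\circ M^*$ [LV, Theorem 2.2]. In the Grothendieck group one has the Mackey formula
$$\operatorname{Res}(M\circ N)=\sum q^{-(\operatorname{wt}M'',\,\operatorname{wt}N')}\,(M'\circ N')\boxtimes(M''\circ N'').$$
Here $M'\boxtimes M''$ and $N'\boxtimes N''$ run over the composition factors of all restrictions of $M$ and $N$.

**(K4)** The rule $\langle M,\theta_w\rangle=\dim e(w)M$ defines a linear form on $U(\mathfrak n)$. Under this pairing, $\circ$ is dual to the coproduct. The simple $R_\nu$-modules, up to shift, give a $\mathbb Z$-basis of the dual of $U_{\mathbb Z}(\mathfrak n)_\nu$. Here $U_{\mathbb Z}(\mathfrak n)$ is generated by the divided powers of the $\theta_i$.

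By (K4), $\max M$ is always good. Moreover, the number of simple $R_\nu$-modules up to shift equals $\dim U(\mathfrak n)_\nu$, which is the number of good words of weight $\nu$.

**(K5)** In the geometric case, the projective cover of a self-dual simple module $S$ has head $S$, and all its other composition factors are $q^dT$ with $T$ self-dual and $d>0$. This holds because the self-dual indecomposable projectives correspond to simple perverse sheaves, and their graded Hom spaces are the corresponding Ext spaces [VV, Ro].

We also use standard idempotent truncation.

**(T)** Let $e$ be an idempotent of an algebra $B$. Then $S\mapsto eS$ is a bijection from the simple $B$-modules with $eS\ne0$ to the simple $eBe$-modules. Suppose that $eM$ generates $M$. Then every simple quotient $S$ of $M$ has $eS\neq0$. Conversely, every simple quotient $eM/K$ comes from a simple quotient of $M$, namely $M/\{v:eBv\subseteq K\}$.

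## 3. The algebra attached to a maximal word

Let $J_w\subseteq R_{|w|}$ be the two-sided ideal generated by the $e(v)$ with $v>w$. Put
$$A_w=e(w)\,(R_{|w|}/J_w)\,e(w).$$
If $\max M=w$, then $M^\flat:=e(w)M$ is an $A_w$-module. By (T), the simple $A_w$-modules are the shifts of the $S^\flat$ with $S\in\operatorname{Irr}(w)$.

For any factorization $w=w_1\cdots w_t$, the parabolic embedding induces a homomorphism
$$A_{w_1}\otimes\dots\otimes A_{w_t}\to A_w .$$
Indeed, replacing one $w_j$ by a larger word of the same weight makes $w$ larger.

**Lemma 1.** *Suppose that $w=w_1\cdots w_t$ is obtained by cutting $w$ between Lyndon factors. If $\max M_j=w_j$, then $M=M_1\circ\dots\circ M_t$ has $\max M=w$, and*
$$\dim M^\flat=\frac{w!}{w_1!\cdots w_t!}\prod_j\dim M_j^\flat .$$

*Proof.* A shuffle of $w_1,\dots,w_t$ is a shuffle of the Lyndon factors of $w$, so it is at most $w$ by (W2). Replacing some $w_j$ by smaller words of the same length strictly lowers each shuffle, so the resulting words are smaller than $w$. Comparing (W2) for $w$ with the product of (W2) for the $w_j$, we find that $w$ occurs exactly $w!/\prod_j w_j!$ times in the shuffle product of the $w_j$. Now apply (K3). ∎

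Let $P$ be a finite poset whose elements are labelled by letters of $I$. Each linear extension of $P$ spells a word.

**Lemma 2.** *Let $w=l_1\cdots l_k$, with $l_1\ge\dots\ge l_k$ Lyndon, be the largest word spelled by a linear extension of $P$. Take two linear extensions spelling $w$. Cut them into consecutive blocks $B_1,\dots,B_k$ and $C_1,\dots,C_k$ according to this factorization. Then there is $\pi\in\mathfrak S_k$ such that $B_j=C_{\pi(j)}$ as sets and $l_j=l_{\pi(j)}$ for all $j$.*

*Proof.* Put $B=B_1$ and $l=l_1$. Let $C_j$ be the last block of the second extension that meets $B$. Set
$$D=C_1\cup\dots\cup C_{j-1},\qquad X=B\cap D,\qquad Y=B\cap C_j\ne\emptyset .$$
Let $x$ and $y$ be the words spelled by $X$ and $Y$ in the order of the first extension. Then $l$ is a shuffle of $x$ and $y$.

Both $B$ and $D$ are order ideals. Hence so are $X=B\cap D$ and $D\cup Y=B\cup D$. Some linear extension of $P$ therefore begins with $X$ in the first order. Another begins with $D$ in the second order, followed by $Y$ in the first order. Maximality of $w$ gives
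$$x\le w,\qquad y\le l_j\cdots l_k. \tag{1}$$

Suppose $X\neq\emptyset$. Then $x$ and $y$ are both shorter than $l$. The word $w$ begins with $l$. By (W1), the word $l_j\cdots l_k$ either begins with $l$ or is smaller than $l$. So (1) gives $x<l$ and $y<l$.

All Lyndon factors of $x$ and $y$ are therefore smaller than $l$. Let $z$ be their product in nonincreasing order. Since $l$ is a shuffle of these factors, (W2) gives $l\le z$. But (W1) gives $z<l$, a contradiction.

Hence $X=\emptyset$ and $y=l$. Now (1) and (W1) force $l_j=l$. Since $B\subseteq C_j$ and the two sets have the same size, $B=C_j$.

Delete $B$. Because $l_1=\dots=l_j$, both extensions now spell $l_2\cdots l_k$. This is the largest word of $P\setminus B$, since any linear extension of $P\setminus B$ can be preceded by $B$. Induction on $k$ finishes the proof. ∎

For $w=l_1\cdots l_k$ as above, let $G_w$ be the group of permutations of positions that rigidly permute blocks carrying equal Lyndon words. It is a product of symmetric groups, of order $w!$.

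**Proposition 3.** *Let $H_w$ be the image of $A_{l_1}\otimes\dots\otimes A_{l_k}$ in $A_w$. For any choice of reduced expressions,*
$$A_w=\sum_{\pi\in G_w}\tau_\pi H_w .$$

*Proof.* By (K1), $A_w$ is spanned by the elements $\tau_\sigma f e(w)$, where $\sigma w=w$ and $f$ is a polynomial in the $x_r$. We use induction on $\operatorname{inv}\sigma$. By (K1) we may change the reduced expression of $\sigma$ freely.

Label the positions $1,\dots,n$ by the letters of $w$. Define a partial order by
$$r\prec r'\iff r<r'\text{ and }\sigma(r)<\sigma(r').$$
Record a linear extension by the permutation $\rho$ sending each element to its place in the list. The extension then spells $\rho w$.

The permutations $\rho$ that arise are those whose inversion set is contained in that of $\sigma$. Equivalently, they satisfy $\operatorname{inv}\sigma=\operatorname{inv}(\sigma\rho^{-1})+\operatorname{inv}\rho$. Both $\rho=1$ and $\rho=\sigma$ spell $w$.

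If $\rho w>w$ for some such $\rho$, we may replace $\tau_\sigma e(w)$ by $\tau_{\sigma\rho^{-1}}e(\rho w)\tau_\rho$. This lies in $J_w$.

Otherwise Lemma 2 applies to the extensions $1$ and $\sigma$. It gives $\sigma=\pi\sigma_0$, where $\pi\in G_w$, and $\sigma_0$ preserves each block and fixes $w$. The lengths of $\pi$ and $\sigma_0$ add. So we may replace $\tau_\sigma fe(w)$ by $\tau_\pi\cdot\tau_{\sigma_0}fe(w)$, which lies in $\tau_\pi H_w$. ∎

## 4. Proof of Theorem A

### Part 1

Put $w_j=l_j^{a_j}$ and $M=S_1\circ\dots\circ S_s$. By Lemma 1, $\max M=w$ and
$$M^\flat=S_1^\flat\otimes\dots\otimes S_s^\flat .$$
This space generates $M$, and it is simple over $A':=A_{w_1}\otimes\dots\otimes A_{w_s}$. So every proper submodule of $M$ is killed by $e(w)$.

It follows that $M$ has a simple head $S$ with $S^\flat=M^\flat$, and that all other composition factors have smaller maximal word. The polynomial $\kappa(S)=\prod_j\kappa(S_j)$ is invariant under $q\mapsto q^{-1}$, so $S$ is self-dual. The $A'$-module $S^\flat$ determines the $S_j$. Hence our map is injective.

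Since the $l_j$ are distinct, $G_w=G_{w_1}\times\dots\times G_{w_s}$. By Proposition 3, the map $A'\to A_w$ is therefore onto. For $T\in\operatorname{Irr}(w)$, the module $T^\flat$ is then simple over $A'$, so it is a shift of some $S_1^\flat\otimes\dots\otimes S_s^\flat$. Thus $T^\flat$ and the corresponding $S^\flat$ are isomorphic up to shift over $A'$, and hence over $A_w$. By (T) and self-duality, $T\cong S$. ∎

### A counting identity

Put $F_l(t)=\sum_{a\ge0}|\operatorname{Irr}(l^a)|\,t^a$. This series equals $1$ unless $l$ is good. Part 1, (K4) and the PBW theorem give
$$\prod_{l\text{ good Lyndon}}F_l(t^{|l|})=\prod_{\alpha>0}(1-t^\alpha)^{-\operatorname{mult}\alpha}.$$
The logarithm of each factor involves only exponents on a single ray. So the identity holds separately on each ray $\mathsf r$:
$$\prod_{|l|\in\mathsf r}F_l(t^{|l|})=\prod_{\alpha\in\mathsf r}(1-t^\alpha)^{-\operatorname{mult}\alpha}. \tag{2}$$

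### Part 2

The ray through the real root $\beta$ contains no other root, and $\operatorname{mult}\beta=1$. So (2) reads $F_l(t)=(1-t)^{-1}$. Write $\operatorname{Irr}(l^a)=\{S_a\}$ and $L=S_1$. It remains to prove that $L^{\circ a}$ is simple and to compute its leading coefficient.

Let $E\in\mathfrak n_\beta$ be a Chevalley root vector, that is, the image of some $\theta_i$ under a Tits lift of a Weyl group element. These lifts preserve the Kostant–Tits integral form of $U(\mathfrak g)$, whose intersection with $U(\mathfrak n)$ is $U_{\mathbb Z}(\mathfrak n)$ [Ti, §4]. Hence $E^a/a!\in U_{\mathbb Z}(\mathfrak n)$ for all $a$, and $E$ is an indivisible element of that lattice.

**Claim.** $\langle L,E\rangle=\pm1$.

We show that $\langle T,E\rangle\in\mathbb Z\langle L,E\rangle$ for every simple $T$ of weight $\beta$, by induction on $\max T$.

If $\max T$ is Lyndon, then it equals $l$, and $T$ is a shift of $L$. Otherwise $\max T$ has at least two distinct Lyndon factors, because $\beta$ is indivisible. By part 1, $T$ then occurs exactly once in an induction product of at least two modules of nonzero weight, and the other composition factors have smaller maximal word. This product pairs to zero with $E$, since $E$ is primitive for the coproduct. This proves the inductive step.

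By (K4) and the indivisibility of $E$, the integers $\langle T,E\rangle$ have greatest common divisor $1$. The claim follows.

Using the coproduct again, we obtain
$$\langle L^{\circ a},E^a/a!\rangle=\langle L,E\rangle^a=\pm1 .$$
Since $E$ is proportional to $[l]$, the element $E^a$ is a combination of $\theta_v$ with $v\ge l^a$. It therefore pairs to zero with every simple module whose maximal word is smaller than $l^a$. By Lemma 1, this includes every composition factor of $L^{\circ a}$ other than shifts of $S_a$. Ignoring shifts, we get
$$[L^{\circ a}:S_a]\cdot\langle S_a,E^a/a!\rangle=\pm1 .$$
Both factors are integers, so $[L^{\circ a}:S_a]=1$.

The module $L^{\circ a}$ is generated by its $l^a$-word space, so all its simple quotients are shifts of $S_a$. It is self-dual up to shift by (K3), so the same holds for its simple submodules. Its quotient by a simple submodule has no composition factor $S_a$, hence no simple quotient, and is therefore zero. Thus $L^{\circ a}$ is simple.

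Finally, Lemma 1 gives $(L^{\circ a})^\flat=\bigoplus_{\pi\in\mathfrak S_a}\tau_\pi(L^\flat)^{\otimes a}$. Crossing two blocks has degree $-(\beta,\beta)$. Hence
$$\kappa(L^{\circ a})=\kappa(L)^a\sum_{\pi\in\mathfrak S_a}q^{-(\beta,\beta)\operatorname{inv}\pi}=q_\beta^{-a(a-1)/2}\,[a]_\beta!\,\kappa(L)^a,$$
where $\operatorname{inv}\pi$ is computed in $\mathfrak S_a$. This gives both the self-dual shift and the leading coefficient. ∎

**Remark.** Since $\langle L,[l]\rangle=\dim L^\flat$, the claim also gives $[l]=\pm(\dim L^\flat)E$. So $\kappa(L)$ at $q=1$ can be read off from the Lie algebra. In particular, it does not depend on the field or on the KLR parameters.

## 5. Proof of Theorem B

We are now in the geometric case, and $(\beta,\beta)\le0$. Write $A_a=A_{l^a}$.

Every simple module over $A_{a_1}\otimes\dots\otimes A_{a_t}$ has the form $q^d\,S_1^\flat\otimes\dots\otimes S_t^\flat$ with $S_j\in\operatorname{Irr}(l^{a_j})$. We call $d$ its *shift*.

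Property (K5) passes to tensor products, quotient algebras and idempotent truncations. So in a nonsplit extension of two simple modules, the submodule has strictly larger shift than the quotient. This gives:

**(P)** In any module over $A_{a_1}\otimes\dots\otimes A_{a_t}$, the composition factors of largest shift form a semisimple submodule. In particular, a module whose composition factors all have shift $0$ is semisimple.

**Lemma 4.** *Let $a=a_1+\dots+a_t$ and $S_j\in\operatorname{Irr}(l^{a_j})$. Then*
$$A_a\otimes_{A_{a_1}\otimes\dots\otimes A_{a_t}}\big(S_1^\flat\otimes\dots\otimes S_t^\flat\big)\;\cong\;(S_1\circ\dots\circ S_t)^\flat .$$

*Proof.* The natural map is onto, because $\bigotimes_jS_j^\flat$ generates the induced module.

By Proposition 3, $A_a$ is generated as a right module over $\bigotimes_jA_{a_j}$ by the $\tau_\pi$, where $\pi$ runs over the minimal coset representatives for $\mathfrak S_a/\prod_j\mathfrak S_{a_j}$. So the left side has dimension at most $\frac{a!}{a_1!\cdots a_t!}\prod_j\dim S_j^\flat$. By Lemma 1, this is the dimension of the right side. ∎

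Put $H=A_1^{\otimes a}$. For $c\in\{1,\dots,m\}^a$, put
$$M_c=L_{c_1}\circ\dots\circ L_{c_a},\qquad V_c=L_{c_1}^\flat\otimes\dots\otimes L_{c_a}^\flat .$$
The simple $H$-modules are the shifts of the $V_c$.

**Lemma 5.**

(a) *The composition factors of $M_c^\flat$ over $H$ are $q^{-(\beta,\beta)\operatorname{inv}\pi}V_{\pi c}$, for $\pi\in\mathfrak S_a$.*

(b) *Let $S\in\operatorname{Irr}(l^a)$. Then every composition factor of $S^\flat$ over $H$ has shift $0$, and $S$ is a quotient of some $M_c$.*

*Proof.* (a) Apply the Mackey formula to $\operatorname{Res}_{\beta,\dots,\beta}M_c$. The terms in which no $L_{c_j}$ is split give the listed factors. Their total dimension is $a!\dim V_c$, which equals $\dim M_c^\flat$ by Lemma 1. So there are no other factors.

(b) Since $S$ is self-dual, the shifts of the $H$-composition factors of $S^\flat$ are symmetric about $0$. Let $d\ge0$ be the largest of them. By (P), some $q^dV_c$ embeds in $S^\flat$. By Lemma 4, $S^\flat$ is then a quotient of $q^dM_c^\flat$.

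By (a) and $(\beta,\beta)\le0$, all shifts in $q^dM_c^\flat$ are at least $d$. Thus $-d\ge d$, so $d=0$. By (T), $S$ is a quotient of $M_c$. ∎

### The case $(\beta,\beta)<0$

By Lemma 5(a), $V_c$ is the only $H$-composition factor of $M_c^\flat$ with shift $0$, and it occurs once.

Let $q^dS$ be a simple quotient of $M_c$, with $S$ self-dual. Since $V_c$ generates $M_c$, we have $S\in\operatorname{Irr}(l^a)$, and $V_c$ embeds in $q^dS^\flat$. Lemma 5(b) gives $d=0$, and then $S^\flat\cong V_c$ over $H$.

So the head of $M_c$ is simple and self-dual, it determines $c$, and its leading coefficient is $\prod_j\kappa(L_{c_j})$. By Lemma 5(b), every element of $\operatorname{Irr}(l^a)$ arises in this way. ∎

### The case $(\beta,\beta)=0$

We use Zelevinsky's structure theorem for positive self-adjoint Hopf algebras [Ze, Chapter I].

> Let $K$ be a connected graded Hopf algebra over $\mathbb Z$ with a homogeneous basis containing $1$. Suppose that the structure constants are nonnegative, and that product and coproduct are adjoint for the form making the basis orthonormal. Then $K$ is a tensor product of copies of $\Lambda$, one for each primitive basis element. That element corresponds to $s_{(1)}$ in its copy, and the basis corresponds to the tensor products of Schur functions.

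Let $K$ be the $\mathbb Z$-span of $\bigsqcup_a\operatorname{Irr}(l^a)$ in the graded Grothendieck ring, graded by $a$. We check the hypotheses.

**The product.** By Lemma 5, all $A_a$-composition factors of $M_c^\flat$ have shift $0$. So $M_c^\flat$ is semisimple by (P). By (T), $e(l^a)$ then kills the radical of $M_c$.

On the other hand, by (K3), a simple submodule of $M_c$ is dual to a simple quotient of $L_{c_a}\circ\dots\circ L_{c_1}$, up to shift. So it is not killed by $e(l^a)$. Hence the radical of $M_c$ is zero, and $M_c$ is a direct sum of unshifted members of $\operatorname{Irr}(l^a)$.

For $S\in\operatorname{Irr}(l^a)$ and $T\in\operatorname{Irr}(l^b)$, Lemma 5(b) shows that $S\circ T$ is a quotient of some $M_c$. So $S\circ T$ is semisimple, and $K$ is a subring.

**The coproduct.** For $U\in\operatorname{Irr}(l^n)$, restrict $U^\flat$ to $A_a\otimes A_b$ for all $a+b=n$. By Lemma 5(b), all composition factors have shift $0$. So these restrictions are semisimple by (P). Define
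$$\Delta U=\sum_{S,T}[U^\flat:S^\flat\otimes T^\flat]\;S\otimes T .$$
Semisimplicity and Lemma 4 give
$$[S\circ T:U]=\dim\operatorname{Hom}_{A_n}\big((S\circ T)^\flat,U^\flat\big)=\dim\operatorname{Hom}_{A_a\otimes A_b}\big(S^\flat\otimes T^\flat,U^\flat\big)=[U^\flat:S^\flat\otimes T^\flat].$$
So $\Delta$ is adjoint to the product. In particular, it is coassociative and counital.

**Compatibility.** Let $S\in\operatorname{Irr}(l^a)$, $T\in\operatorname{Irr}(l^b)$ and $r+s=a+b$. Apply the Mackey formula to $\operatorname{Res}_{r\beta,s\beta}(S\circ T)$.

The terms coming from terms of $\Delta S$ and $\Delta T$ form the $(r,s)$-component of $\Delta(S)\Delta(T)$. No power of $q$ appears, because $(\beta,\beta)=0$. By Lemma 1, the $l^{a+b}$-word spaces of these terms have total dimension
$$\sum_i\binom ri\binom s{a-i}\dim S^\flat\dim T^\flat=\binom{a+b}a\dim S^\flat\dim T^\flat=\dim(S\circ T)^\flat .$$
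All other Mackey terms are therefore killed by $e(l^{a+b})$. Hence $\Delta(S\circ T)=\Delta(S)\Delta(T)$.

**Conclusion.** Zelevinsky's theorem applies to $K$. If $n\ge2$ and $U\in\operatorname{Irr}(l^n)$, the $(1,n-1)$-component of $\Delta U$ is nonzero. So the primitive basis elements are exactly $L_1,\dots,L_m$, and $K\cong\Lambda^{\otimes m}$ with its Schur basis.

Let $U$ correspond to $(\lambda^1,\dots,\lambda^m)$. By adjointness, $[U^\flat:V_c]=[M_c:U]$. By Pieri's rule, this equals $\prod_jf^{\lambda^j}$ if each $j$ occurs exactly $|\lambda^j|$ times in $c$, and is $0$ otherwise. There are $a!/\prod_j|\lambda^j|!$ such sequences $c$. Summing their graded dimensions gives the formula for $\kappa(U)$. ∎

## 6. Proof of Theorem C

By Theorems A and B, a good Lyndon word $l$ of weight $\beta$ satisfies
$$F_l(t)=\begin{cases}(1-t)^{-1}&\text{if }(\beta,\beta)>0,\\[2pt] \prod_{k\ge1}(1-t^k)^{-m_l}&\text{if }(\beta,\beta)=0,\\[2pt] (1-m_lt)^{-1}&\text{if }(\beta,\beta)<0.\end{cases} \tag{3}$$

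### Part 1

For indivisible $\alpha$, compare the coefficients of $t^\alpha$ in (2). This gives $\sum_{|l|=\alpha}m_l=\operatorname{mult}\alpha$.

An isotropic root is conjugate under the Weyl group to an imaginary root of an affine subdiagram [Ka, Proposition 5.7]. Symmetric affine diagrams are untwisted. So the roots on an isotropic ray are the $k\gamma$ with $k\ge1$ and $\gamma$ indivisible, and they all have the same multiplicity $\mu$ [Ka, Corollary 7.4].

By (3) and the first assertion, the words of weight $\gamma$ contribute $\prod_k(1-t^{k\gamma})^{-\mu}$ to the left side of (2). This is already the whole right side. The remaining $F_l$ on this ray have nonnegative coefficients and constant term $1$, so they all equal $1$. ∎

### Part 2

We use two results from the literature.

* **Convexity** [ET1, Theorem 5.4 and Remark 5.8; restated in ET2, §3]. In untwisted affine type, if $\beta$, $\gamma$ and $\beta+\gamma$ are positive real roots, then $l(\beta+\gamma)$ lies strictly between $l(\beta)$ and $l(\gamma)$.
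* **Simple heads** [KKKO, Theorem 3.2 and Corollary 3.3]. In the geometric case, if $M$, $N$ and $M\circ M$ are simple, then $M\circ N$ has a simple head.

Call a positive root $\beta$ *small* if $\delta-\beta$ is a nonzero sum of simple roots. Small roots are real.

**Lemma 6.** *If $\beta$ is small, then $l(\beta)$ is the smallest good word of weight $\beta$.*

*Proof.* We adapt [Le, Corollary 27]. Suppose that $\beta=\beta_1+\dots+\beta_k$ is a sum of $k\ge2$ positive roots, which are necessarily small. We show by induction on $k$ that $l(\beta)<\max_jl(\beta_j)$.

Since $(\beta,\beta)>0$, some $j$ has $(\beta,\beta_j)>0$. Then $\beta-\beta_j$ is a root, and it is positive and small. By induction, or trivially if $k=2$, we have $l(\beta-\beta_j)\le\max_{i\ne j}l(\beta_i)$. Convexity now gives the assertion.

Hence any good word of weight $\beta$ that is not Lyndon has first Lyndon factor larger than $l(\beta)$. The word itself is then larger than $l(\beta)$. ∎

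Let $l$ be a good Lyndon word of weight $\delta$. By (W1) and (W3), $l=l(\beta_1)\,l(\beta_2)$ for small roots $\beta_1,\beta_2$. Let $N_j$ be the unique element of $\operatorname{Irr}(l(\beta_j))$.

Take $S\in\operatorname{Irr}(l)$. The module $\operatorname{Res}_{\beta_1,\beta_2}S$ is nonzero, so it has a simple submodule $T_1\boxtimes T_2$. The word $(\max T_1)(\max T_2)$ occurs in $S$, and is therefore at most $l(\beta_1)\,l(\beta_2)$. By Lemma 6, $\max T_j\ge l(\beta_j)$. So equality holds for both $j$, and $T_j$ is a shift of $N_j$.

By adjunction, $S$ is a quotient of $N_1\circ N_2$ up to shift. By Theorem A(2), $N_1\circ N_1$ is simple. Hence $N_1\circ N_2$ has a simple head, and $m_l\le1$.

There are $\operatorname{mult}\delta$ good Lyndon words of weight $\delta$. By part 1, their numbers $m_l$ sum to $\operatorname{mult}\delta$. So each $m_l$ equals $1$. The remaining assertions follow from (3), part 1 and Theorem A(1). ∎

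### Part 3

In finite type all roots are real, so Theorem A gives injectivity.

Suppose that $\mathfrak g$ is not of finite type. If all $a_{ij}\ge-1$, the Dynkin diagram contains a full affine subdiagram. Let $l$ be a good Lyndon word whose weight is the null root of that subdiagram. By part 2, $|\operatorname{Irr}(l^2)|=2$.

Otherwise $a_{ij}=-n\le-2$ for some $i<j$. Put $\nu=2\alpha_i+n\alpha_j$. No Serre relation affects this weight, so all words of weight $\nu$ are good. The smallest is $w=i^2j^n$. We show that $\operatorname{Irr}(w)=\emptyset$.

If $S\in\operatorname{Irr}(w)$, then $S=e(w)S$. Hence $\tau_2$ kills $S$, and so does
$$\tau_2^2e(w)=\pm(x_2-x_3)^ne(w).$$
On the other hand, $S$ contains a simple module over $R_{2\alpha_i}\otimes R_{n\alpha_j}$, which is a tensor product of nil-Hecke algebras. Up to shift, that module is the tensor product of the coinvariant algebras of $\mathfrak S_2$ and $\mathfrak S_n$ [KL]. On it we have $x_2^2=x_3^n=0$ and $x_2x_3^{n-1}\ne0$. So $(x_2-x_3)^n$ acts as $\pm n\,x_2x_3^{n-1}\neq0$, a contradiction.

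In weight $\nu$ there are as many basis vectors as good words. The maximal word map misses $w$, so it is not injective. ∎

**Example.** Take $a_{12}=a_{21}=-3$ and $1<2$. The good Lyndon words of the indivisible weight $2\alpha_1+3\alpha_2$ are $11222$ and $12122$. We have just shown that $m_{11222}=0$, so Theorem C(1) gives $m_{12122}=2$. By Theorem B(1), exactly $2^a$ dual canonical basis vectors have maximal word $(12122)^a$.
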